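\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{opques}[thm]{Open Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Interpolation of Morrey and $\calQ_p$ spaces]{An explicit description of the interpolation spaces between Morrey spaces and between $\calQ_p$ spaces}
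\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the real and the complex interpolation spaces between two arbitrary Morrey spaces $L^{p_0,\lambda_0}(\R^n)$ and $L^{p_1,\lambda_1}(\R^n)$, a problem which goes back to the work of Stampacchia in the 1960s. For $\lambda_0\ne\lambda_1$ it was known that the expected Morrey space is the wrong answer. We give closed formulas for the norms in terms of fractional maximal functions, and we exhibit a near-optimal decomposition for the $K$-functional. The proofs use the duality between packing conditions and a capacity gauge on a dyadic tree. As applications, we identify the real and complex interpolation spaces between any two $\calQ_p$ spaces, and the upper complex interpolation spaces between Triebel--Lizorkin--Morrey spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the interpolation of Morrey spaces. Our purpose is to express the interpolation norm of a function $f$ by a formula involving $f$ alone, with no infimum over decompositions or factorizations, and with no relation imposed between the parameters of the two spaces.

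Let us first fix the terminology. Cubes in $\R^n$ are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. For $0<p<\infty$ and $0\le\lambda\le n$, the \emph{Morrey space} $L^{p,\lambda}$ is the set of measurable $f:\R^n\to\mathbb C$ with
\[
\norm f_{p,\lambda}:=\sup_Q\left(\frac1{\ell(Q)^\lambda}\int_Q|f|^p\,dx\right)^{1/p}<\infty .
\]
Recall that
\begin{enumerate}
\item[$\bullet$] $L^{p,0}=L^p$ and $L^{p,n}=L^\infty$;
\item[$\bullet$] for $\lambda<n$, the space $L^{p,\lambda}$ is often denoted by $\mathcal M^u_p$, where $\lambda=n(1-p/u)$. In that notation, $\lambda_0=\lambda_1$ reads $p_0/u_0=p_1/u_1$.
\end{enumerate}
For a couple $(X_0,X_1)$ and $s,t>0$, put
\[
K(t,f):=\inf_{f=f_0+f_1}\big(\norm{f_0}_{X_0}+t\norm{f_1}_{X_1}\big),\qquad
\calE(s,f):=\inf_{\norm{f_0}_{X_0}\le s}\norm{f-f_0}_{X_1}.
\]
For $0<\theta<1$ and $0<q\le\infty$, the real interpolation space $(X_0,X_1)_{\theta,q}$ has the quasi-norm $\|t^{-\theta}K(t,f)\|_{L^q(dt/t)}$. Calder\'on's lower and upper complex interpolation spaces are written $[X_0,X_1]_\theta$ and $[X_0,X_1]^\theta$. If $X_0$ and $X_1$ are function lattices, their \emph{Calder\'on product} $X_\theta=X_0^{1-\theta}X_1^\theta$ has the quasi-norm
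\[
\norm f_{X_\theta}:=\inf\left\{\norm{f_0}_{X_0}^{1-\theta}\norm{f_1}_{X_1}^\theta:\ |f|\le|f_0|^{1-\theta}|f_1|^\theta\ \text{a.e.}\right\}.
\]

In the rest of the introduction, $X_i=L^{p_i,\lambda_i}$ with $0<p_0,p_1<\infty$. After exchanging the two spaces if necessary, we may and do assume that
\[
0\le\lambda_1\le\lambda_0\le n .
\]
The intermediate parameters are
\begin{equation}\label{param}
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \eta=\frac{\theta p}{p_1},\qquad
a=\frac{1-\eta}{\eta},\qquad \lambda=(1-\eta)\lambda_0+\eta\lambda_1 .
\end{equation}
The Riesz--Thorin theorem suggests that complex interpolation should produce $L^{p,\lambda}$. This is false in general, and it leaves the following problem; see \cite{YSY,MS} for accounts of its history.

\begin{opques}\label{ques}
What are the real and the complex interpolation spaces between $L^{p_0,\lambda_0}$ and $L^{p_1,\lambda_1}$ when $\lambda_0\ne\lambda_1$?
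\end{opques}

We shall answer this question for all values of the parameters. We first review what is known.

\begin{enumerate}
\item \textbf{One inclusion.} The embedding $[X_0,X_1]_\theta\subset L^{p,\lambda}$ goes back to Stampacchia \cite{St}, Campanato and Murthy \cite{CM}, and Peetre \cite{Pe}. It permits the interpolation of operators with values in Morrey spaces.

\item \textbf{Failure of the other inclusion.} After an example of Stein and Zygmund \cite{SZ} in the larger Campanato scale, Ruiz and Vega \cite{RV} and Blasco, Ruiz and Vega \cite{BRV} showed that operators defined on Morrey spaces cannot be interpolated in the same way. Lemari\'e-Rieusset \cite{LR} identified $\lambda_0\neq\lambda_1$ as the reason for the failure; see also \cite{YSY,Be}.

\item \textbf{The case $\lambda_0=\lambda_1$.} Here $X_\theta=[X_0,X_1]^\theta=L^{p,\lambda}$, and the lower complex space is also understood; see \cite{LR,LYY,YSY,HS}. Masty{\l}o and Sawano \cite{MS} proved that for many Morrey couples the upper complex space cannot be described by the $K$-functional. Thus the two halves of Open Question~\ref{ques} are separate problems.

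\item \textbf{A Lebesgue endpoint.} Kruglyak and Kuznetsov \cite{KK} found the real interpolation spaces of the couple $(L^1,L^{1,\lambda})$, using the fractional maximal function and Hausdorff content. Near-optimal decompositions for couples formed by a Lebesgue space and a Morrey--Campanato space are studied in the book of Kislyakov and Kruglyak \cite{KiKr}. These are the earlier results closest to ours.
\end{enumerate}

To our knowledge, neither the real nor the complex spaces have been described when $0<\lambda_1<\lambda_0<n$. The obstruction is the following. A Morrey norm imposes one constraint for every cube. To split $f$ between two Morrey spaces one has to satisfy two infinite families of overlapping constraints, and a splitting which is good for one cube may be bad for a larger or a smaller one.

We approach this difficulty with an idea taken from the work of Hu and Zhou \cite{HZ} on composition operators on $\calQ_p$. They regard the $\calQ_p$ seminorm as a packing condition on a dyadic tree, dualize it by linear programming into a covering quantity, their \emph{dyadic capacity gauge}, and return to analytic functions through the Bergman projection. Interpolation, which is not considered in \cite{HZ}, leads to a problem with two competing packing conditions. We show that this problem has explicit near-optimal solutions on both the packing side and the covering side.

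For $u\ge0$, consider the fractional maximal function
\[
M_{\lambda_0}u(x):=\sup_{Q\ni x}\frac1{\ell(Q)^{\lambda_0}}\int_Qu\,dy ,
\]
and, with $p$ and $a$ as in \eqref{param}, set
\begin{equation}\label{Phi}
\Phi(f):=\sup_Q\left(\frac1{\ell(Q)^{\lambda_1}}\int_Q|f|^p\,\big(M_{\lambda_0}|f|^p\big)^{a}\,dx\right)^{\theta/p_1}.
\end{equation}
We can now state our first result.

\begin{thm}[Complex interpolation]\label{thmC}
Let $0<p_0,p_1<\infty$, $0\le\lambda_1\le\lambda_0\le n$ and $0<\theta<1$. Then $\norm f_{X_\theta}\simeq\Phi(f)$ for every measurable $f$. If $p_0,p_1\ge1$, then
\[
[L^{p_0,\lambda_0},L^{p_1,\lambda_1}]^\theta=\{f:\Phi(f)<\infty\},
\]
with norm equivalent to $\Phi$. Moreover, a function $f$ in this space belongs to $[L^{p_0,\lambda_0},L^{p_1,\lambda_1}]_\theta$ if and only if $\Phi(f\one_{E_R})\to0$ as $R\to\infty$, where
\[
E_R:=\left\{x: f(x)\ne0,\ |f(x)|^{p_0-p}\,M_{\lambda_0}(|f|^p)(x)\notin[R^{-1},R]\right\}.
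\]
\end{thm}

\begin{rem}
The facts (1)--(3) concerning $X_\theta$ can be read off from \eqref{Phi}. On $Q$ we have $M_{\lambda_0}|f|^p\ge\ell(Q)^{-\lambda_0}\int_Q|f|^p$, which gives $\norm f_{p,\lambda}\le\Phi(f)$. If $\lambda_0=\lambda_1$, then $M_{\lambda_0}|f|^p\le\norm f_{p,\lambda}^p$, and equality holds. If $\lambda_0>\lambda_1$, let $E$ be the union of about $\ell^{-\lambda}$ equally spaced cubes of side $\ell$ in the unit cube, and let $f=\ell^{(\lambda-n)/p}\one_E$. Then $\norm f_{p,\lambda}\simeq1$, while $M_{\lambda_0}|f|^p\ge\ell^{\lambda-\lambda_0}$ on $E$. Hence $\Phi(f)\to\infty$ as $\ell\to0$.
\end{rem}

For the real method we need a maximal function which takes the order of the values of $f$ into account. Let
\[
\Gamma_f(x):=
\begin{cases}
\{y:|f(y)|\le|f(x)|\},& p_0>p_1,\\
\R^n,& p_0=p_1,\\
\{y:|f(y)|\ge|f(x)|\},& p_0<p_1,
\end{cases}
\]
and define the \emph{ordered maximal function}
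\[
\calN f(x):=\sup_{Q\ni x}\left(\frac1{\ell(Q)^{\lambda_0}}\int_{Q\cap\Gamma_f(x)}|f|^{p_0}\,dy\right)^{1/p_0}.
\]
The next theorem says that cutting $f$ along a level set of $\calN f$ is optimal up to constants.

\begin{thm}[Real interpolation]\label{thmR}
Let $0<p_0,p_1<\infty$ and $0\le\lambda_1\le\lambda_0\le n$. There is $C=C(n,p_0,p_1)$ such that, for every measurable $f$ and every $s>0$,
\begin{equation}\label{nearmin}
\norm{f\one_{\{\calN f\le s\}}}_{p_0,\lambda_0}\le s,\qquad
\norm{f\one_{\{\calN f>Cs\}}}_{p_1,\lambda_1}\le C\,\calE(s,f).
\end{equation}
Consequently,
\begin{equation}\label{Kformula}
K(t,f)\simeq\inf_{s>0}\left(s+t\norm{f\one_{\{\calN f>s\}}}_{p_1,\lambda_1}\right),
\end{equation}
and for $0<\theta<1$ and $0<q\le\infty$,
\begin{equation}\label{realnorm}
\norm f_{(L^{p_0,\lambda_0},L^{p_1,\lambda_1})_{\theta,q}}\simeq
\Big\|\,s^{1-\theta}\norm{f\one_{\{\calN f>s\}}}_{p_1,\lambda_1}^\theta\Big\|_{L^q((0,\infty),\,ds/s)} .
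\end{equation}
\end{thm}

When $p_0=p_1$ there is also a dual formula. It involves the Hausdorff content
\[
\calH^\lambda(E):=\inf\Big\{\sum_j\ell(Q_j)^\lambda:E\subset\bigcup_jQ_j\Big\}.
\]

\begin{thm}\label{thmH}
Let $p_0=p_1=p$. Then
\[
K(t,f)^p\simeq\sup_E\frac{\int_E|f|^p\,dx}{\calH^{\lambda_0}(E)+t^{-p}\calH^{\lambda_1}(E)}
\]
and
\[
\norm f^p_{(L^{p,\lambda_0},L^{p,\lambda_1})_{\theta,\infty}}\simeq
\sup_E\frac{\int_E|f|^p\,dx}{\calH^{\lambda_0}(E)^{1-\theta}\,\calH^{\lambda_1}(E)^\theta},
\]
where $E$ runs over the bounded measurable sets of positive measure.
\end{thm}

\begin{rem}
If $E$ is restricted to cubes, the last supremum becomes $\norm f_{p,\lambda}^p$. So, for equal exponents, the failure of interpolation is exactly the difference between testing on cubes and testing on all sets. We also note that Fubini's theorem, applied to \eqref{realnorm} and compared with \eqref{Phi}, gives
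\[
(L^{p,\lambda_0},L^{p,\lambda_1})_{\theta,p/\theta}\subset[L^{p,\lambda_0},L^{p,\lambda_1}]^\theta,\qquad p\ge1,
\]
with equality if $\lambda_1=0$.
\end{rem}

We obtain these three theorems from more general statements on dyadic trees, Theorems~\ref{dyC}, \ref{dyR} and \ref{dyH}, which allow arbitrary weights and general normalizing functions. Applied to the tree of Carleson tents, the first two describe the interpolation spaces between any two $\calQ_p$ spaces (Theorem~\ref{thmQ}). These spaces lie outside the $\calQ_p$ scale (Proposition~\ref{notQ}).

\begin{rem}
Some of our ingredients have antecedents besides \cite{HZ} and \cite{KK}. Writing a measure as a function times a Carleson measure is the basis of the description by Amar and Bonami \cite{AB} of the spaces between finite measures and Carleson measures; see also the factorization of tent spaces by Cohn and Verbitsky \cite{CV}. The ordering in $\calN f$ is modelled on Edmonds' greedy algorithm for polymatroids, and Lemma~\ref{split} is a version of his theorem on sums of polymatroids \cite{Ed}. A formula similar in form to Theorem~\ref{thmH}, for a couple of mixed norm spaces, is due to Hess and Pisier \cite{HP}.
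\end{rem}

The new points of the paper are the following.
\begin{enumerate}
\item One decomposition, and one factorization, is shown to be nearly optimal on all cubes at once. The only geometric fact needed is that $\ell(Q)^{\lambda_0-\lambda_1}$ increases with $Q$.
\item The ordered maximal function handles unequal exponents and unequal weights. The latter is needed for $\calQ_p$ spaces, even though both exponents there are equal to $2$.
\item Optimality is certified by explicit functions of small capacity gauge. This yields small explicit constants on the tree.
\end{enumerate}

Section~\ref{Sec2} contains the dyadic setting, the properties of the gauge, and the results quoted from interpolation theory. Theorem~\ref{thmC} is proved in Section~\ref{Sec3}, and Theorems~\ref{thmR} and \ref{thmH} in Section~\ref{Sec4}. The applications are given in Section~\ref{Sec5}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimension and the fixed exponents, and $A\simeq B$ if $A\lesssim B\lesssim A$. The norm of a function which does not belong to the space in question is $+\infty$, and $0\cdot\infty=0$.

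\section{Preliminaries}\label{Sec2}

\subsection{Morrey spaces on a dyadic tree}\label{setting}

Let $(\Omega,m)$ be a $\sigma$-finite measure space. By a \emph{dyadic system} we mean a countable family $\calD$ of nonempty measurable sets, called cubes, such that $\calD$ covers $\Omega$, any two cubes are nested or disjoint, and only finitely many cubes lie between two given nested ones. For measurable $u\ge0$ and $\varphi:\calD\to(0,\infty)$, write $u(E):=\int_Eu\,dm$ and
\[
[u]_\varphi:=\sup_{Q\in\calD}\frac{u(Q)}{\varphi(Q)},\qquad
M_\varphi u(x):=\sup_{x\in Q\in\calD}\frac{u(Q)}{\varphi(Q)} .
\]
Thus $[u]_\varphi\le1$ is a packing condition. Given $0<p_i<\infty$, measurable weights $w_i:\Omega\to(0,\infty)$ and functions $\varphi_i:\calD\to(0,\infty)$, define $X_0$ and $X_1$ by
\begin{equation}\label{Xi}
\norm f_{X_i}:=\big[\,|f|^{p_i}w_i\big]_{\varphi_i}^{1/p_i}.
\end{equation}
We put $\kappa:=\varphi_0/\varphi_1$ and call the couple \emph{monotone} if
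\begin{equation}\label{mono}
\kappa(Q)\le\kappa(Q')\qquad\text{whenever }Q\subset Q' .
\end{equation}

If $\calD$ is a dyadic lattice in $\R^n$, $w_i=1$ and $\varphi_i(Q)=\ell(Q)^{\lambda_i}$ with $\lambda_0\ge\lambda_1$, then the couple is monotone. Since each cube is covered by $2^n$ members of $\calD$ of comparable size,
\begin{equation}\label{dyeq}
\norm f_{X_i}\le\norm f_{p_i,\lambda_i}\lesssim\norm f_{X_i}.
\end{equation}
To compare maximal functions we use the three lattice theorem (see \cite{LN}): there are dyadic lattices $\calD^1,\dots,\calD^{3^n}$ such that
\begin{equation}\label{three}
\text{every cube $Q$ lies in some $Q'\in\textstyle\bigcup_j\calD^j$ with $\ell(Q')\lesssim\ell(Q)$.}
\end{equation}
The same holds for arcs of the circle with two dyadic systems \cite{Mei}.

\subsection{The dyadic capacity gauge}

For $E\subset\Omega$ and measurable $h\ge0$, let
\[
\calH_\varphi(E):=\inf\Big\{\sum_j\varphi(Q_j):\ Q_j\in\calD,\ E\subset\bigcup_jQ_j\Big\},\qquad
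\norm h_{\calB_\varphi}:=\int_0^\infty\calH_\varphi(\{h>t\})\,dt ,
\]
with $\calH_\varphi(\varnothing)=0$. This Choquet integral is the form of the capacity gauge of \cite{HZ} that suits our purposes. The next lemma collects classical properties of dyadic contents; compare \cite{Ad}.

\begin{lem}\label{gauge}
Let $u,v,h\ge0$ be measurable.
\begin{enumerate}
\item[(i)] $u(E)\le[u]_\varphi\calH_\varphi(E)$ for measurable $E$, and $\int hu\,dm\le[u]_\varphi\norm h_{\calB_\varphi}$.
\item[(ii)] Let $J\in\calD$ and $t>0$. If $U$ is a union of cubes $Q\subset J$ satisfying $v(Q)>t\varphi(Q)$, then $\calH_\varphi(U)\le v(U)/t$.
\item[(iii)] If $b=\sum_Qc_Q\one_Q$ is a finite sum with $c_Q\ge0$, then $\norm b_{\calB_\varphi}\le\sum_Qc_Q\varphi(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sum the inequalities $u(Q_j)\le[u]_\varphi\varphi(Q_j)$ over a cover of $E$. Then take $E=\{h>t\}$ and integrate in $t$.

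(ii) The maximal cubes $Q_j$ of the given family are disjoint and have union $U$, so $\sum_j\varphi(Q_j)\le v(U)/t$.

(iii) Put $\Lambda(Q)=\sum_{Q'\supset Q}c_{Q'}$, where $Q'=Q$ is included. If $b(x)>t>0$, the largest cube $Q\ni x$ of the sum with $\Lambda(Q)>t$ satisfies $\Lambda(Q)-c_Q\le t<\Lambda(Q)$. So the cubes with this property cover $\{b>t\}$. A given $Q$ has the property for $t$ in an interval of length $c_Q$, and integration in $t$ gives the claim.
\end{proof}

The following lemma is the counterpart, for two packing conditions, of the linear programming duality in \cite[Lemma~2.1]{HZ}. It does not require \eqref{mono}.

\begin{lem}\label{split}
Let $u\ge0$ be measurable, and suppose that
\begin{equation}\label{twocont}
u(E)\le\calH_{\varphi_0}(E)+\calH_{\varphi_1}(E)
\end{equation}
for every finite union of cubes $E$. Then there is a measurable $\chi:\Omega\to[0,1]$ with $[\chi u]_{\varphi_0}\le1$ and $[(1-\chi)u]_{\varphi_1}\le1$.
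\end{lem}

\begin{proof}
By \eqref{twocont}, $u$ is integrable on each cube. Hence each of the constraints
\begin{equation}\label{constraints}
(\chi u)(Q)-\varphi_0(Q)\le0,\qquad((1-\chi)u)(Q)-\varphi_1(Q)\le0
\end{equation}
defines a closed subset of the weak$^*$ compact set $\{\chi\in L^\infty(m):0\le\chi\le1\}$. It therefore suffices to satisfy \eqref{constraints} for all $Q$ in a given finite family $\calF$.

Suppose that this is impossible. As $\chi$ varies, the left-hand sides of \eqref{constraints} fill a compact convex subset of $\R^\calF\times\R^\calF$ which misses the nonpositive orthant. By separation there are multipliers $c^0_Q,c_Q^1\ge0$ such that, with $b_i=\sum_{Q\in\calF}c^i_Q\one_Q$,
\[
\int\big(\chi b_0+(1-\chi)b_1\big)u\,dm>\sum_{Q\in\calF}\big(c_Q^0\varphi_0(Q)+c^1_Q\varphi_1(Q)\big)
\]
for every $\chi$. For $\chi=\one_{\{b_0\le b_1\}}$ the left-hand side is
\[
\int\min(b_0,b_1)\,u\,dm=\int_0^\infty u\big(\{b_0>t\}\cap\{b_1>t\}\big)\,dt
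\le\norm{b_0}_{\calB_{\varphi_0}}+\norm{b_1}_{\calB_{\varphi_1}} .
\]
Here we used \eqref{twocont}, the intersection being a finite union of cubes. This contradicts Lemma~\ref{gauge}(iii).
\end{proof}

\subsection{Facts from interpolation theory}

We shall quote two standard results.

\begin{enumerate}
\item[(F1)] Let $Y_0,Y_1$ be complex Banach function lattices over a $\sigma$-finite measure space with the Fatou property, that is, $0\le f_k\uparrow f$ implies $\norm{f_k}\uparrow\norm f$. Then $[Y_0,Y_1]^\theta=Y_0^{1-\theta}Y_1^\theta$, and $[Y_0,Y_1]_\theta$ is the closure of $Y_0\cap Y_1$ in this space \cite{Ca,Lo,Sh}.

\item[(F2)] For a quasi-Banach couple, $0<\theta<1$ and $0<q\le\infty$, one has
\[
\norm f_{(X_0,X_1)_{\theta,q}}\simeq\big\|s^{1-\theta}\calE(s,f)^\theta\big\|_{L^q(ds/s)};
\]
see \cite[Theorem~7.1.7]{BL}.
\end{enumerate}
Morrey spaces and the spaces \eqref{Xi} have the Fatou property by monotone convergence.

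\section{Proof of Theorem~\ref{thmC}: complex interpolation}\label{Sec3}

We first prove the dyadic version.

\begin{thm}\label{dyC}
Let $(X_0,X_1)$ be a monotone couple as in \eqref{Xi}, and let $p,\eta,a$ be given by \eqref{param}. For measurable $f$, put $u=|f|^pw_0^{1-\eta}w_1^\eta$. Then
\[
\norm f_{X_\theta}^{p_1/\theta}\le\big[u\,(M_{\varphi_0}u)^a\big]_{\varphi_1}\le(1+e)\norm f_{X_\theta}^{p_1/\theta}.
\]
\end{thm}

Since $p(1-\theta)=p_0(1-\eta)$ and $p\theta=p_1\eta$, the substitution $u_i=|f_i|^{p_i}w_i$ turns the definition of the Calder\'on product into
\begin{equation}\label{prod}
\norm f_{X_\theta}^{p_1/\theta}=\inf\left\{[u_0]_{\varphi_0}^{a}\,[u_1]_{\varphi_1}:\ u\le u_0^{1-\eta}u_1^\eta\ \text{a.e.}\right\}.
\end{equation}
We compare this infimum with $[u(M_{\varphi_0}u)^a]_{\varphi_1}$.

\subsection{Sufficiency}

Assume that $[u(M_{\varphi_0}u)^a]_{\varphi_1}<\infty$. Then $0<M_{\varphi_0}u<\infty$ almost everywhere on $\{u>0\}$, and in particular $u(Q)<\infty$ for all $Q$. Define
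\begin{equation}\label{factors}
u_0:=\frac u{M_{\varphi_0}u},\qquad u_1:=u\,(M_{\varphi_0}u)^a
\end{equation}
on $\{u>0\}$, and $u_0=u_1=0$ elsewhere. As $a\eta=1-\eta$, we have $u=u_0^{1-\eta}u_1^\eta$. On a cube $Q$ we have $M_{\varphi_0}u\ge u(Q)/\varphi_0(Q)$, whence $u_0(Q)\le\varphi_0(Q)$. So $[u_0]_{\varphi_0}\le1$, and \eqref{prod} gives the first inequality of Theorem~\ref{dyC}.

\subsection{Necessity}

Let $u\le u_0^{1-\eta}u_1^\eta$ with $0<[u_i]_{\varphi_i}<\infty$. Dividing $u_i$ by $[u_i]_{\varphi_i}$ and $u$ by $[u_0]_{\varphi_0}^{1-\eta}[u_1]_{\varphi_1}^\eta$, and using $1+a=1/\eta$, we reduce to the case $[u_0]_{\varphi_0}=[u_1]_{\varphi_1}=1$. Fix $J\in\calD$. We must show that
\begin{equation}\label{goalC}
\int_Ju\,(M_{\varphi_0}u)^a\,dm\le(1+e)\varphi_1(J).
\end{equation}
A cube which meets $J$ either contains $J$ or is contained in it. We treat these two kinds of cubes in turn.

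By H\"older's inequality, every cube satisfies
\begin{equation}\label{holder}
u(Q)\le\varphi_0(Q)^{1-\eta}\varphi_1(Q)^\eta=\varphi_0(Q)\kappa(Q)^{-\eta}.
\end{equation}
Together with \eqref{mono}, this gives
\begin{equation}\label{large}
u(J)\left(\sup_{Q\supset J}\frac{u(Q)}{\varphi_0(Q)}\right)^a\le\varphi_0(J)\kappa(J)^{-\eta-a\eta}=\varphi_1(J).
\end{equation}

Next, let $\calF$ be a finite family of cubes contained in $J$, and put
\[
h:=\max_{Q\in\calF}\frac{u(Q)}{\varphi_0(Q)}\one_Q,\qquad I:=\int_Jh^au\,dm .
\]
By \eqref{holder}, $I<\infty$. Lemma~\ref{gauge}(ii) gives $\calH_{\varphi_0}(\{h>t\})\le u(\{h>t\})/t$, and hence
\[
\norm{h^{1+a}}_{\calB_{\varphi_0}}=(1+a)\int_0^\infty t^a\,\calH_{\varphi_0}(\{h>t\})\,dt
\le(1+a)\int_0^\infty t^{a-1}u(\{h>t\})\,dt=\Big(1+\frac1a\Big)I .
\]
Since $a/(1-\eta)=1+a$, H\"older's inequality and Lemma~\ref{gauge}(i) yield
\[
I\le\left(\int h^{1+a}u_0\,dm\right)^{1-\eta}u_1(J)^\eta\le\left(\Big(1+\frac1a\Big)I\right)^{1-\eta}\varphi_1(J)^\eta .
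\]
Therefore $I\le(1+1/a)^a\varphi_1(J)\le e\,\varphi_1(J)$. Letting $\calF$ increase to the family of all subcubes of $J$ and adding \eqref{large}, we obtain \eqref{goalC}. This proves Theorem~\ref{dyC}.

\subsection{Return to $\R^n$}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $M^j$ be the operator $M_{\varphi_0}$ of the lattice $\calD^j$, with $\varphi_0(Q)=\ell(Q)^{\lambda_0}$. By \eqref{three},
\[
M^1u\le M_{\lambda_0}u\lesssim\max_jM^ju .
\]
Applying Theorem~\ref{dyC} to each $\calD^j$ and using \eqref{dyeq}, we get $\norm f_{X_\theta}\simeq\Phi(f)$. For $p_0,p_1\ge1$, the description of the upper complex space follows from (F1).

It remains to identify the closure of $X_0\cap X_1$. Let $\Phi(f)<\infty$. All functions below are taken to vanish on $\{f=0\}$. As in \eqref{factors}, the functions
\[
f_0:=\left(\frac{|f|^p}{M_{\lambda_0}|f|^p}\right)^{1/p_0},\qquad
f_1:=\Big(|f|^p\big(M_{\lambda_0}|f|^p\big)^a\Big)^{1/p_1}
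\]
belong to $X_0$ and $X_1$ respectively, and $|f|=f_0^{1-\theta}f_1^\theta$. On $\{f\neq0\}$ put $\tau=|f|/f_0$. Then
\begin{equation}\label{tau}
|f|=\tau f_0=\tau^{-(1-\theta)/\theta}f_1,\qquad E_R=\{f\ne0,\ \tau^{p_0}\notin[R^{-1},R]\}.
\end{equation}
Thus $f-f\one_{E_R}\in X_0\cap X_1$ for every $R$. If $\Phi(f\one_{E_R})\to0$, then $f\in[X_0,X_1]_\theta$ by (F1).

Conversely, let $g\in X_0\cap X_1$ and $k=\min(|f|,|g|)$. We use $k\le|f|^{1-\theta}|g|^\theta$ where $\tau^{p_0}<R^{-1}$, and $k\le|g|^{1-\theta}|f|^\theta$ where $\tau^{p_0}>R$. By \eqref{tau},
\[
k\one_{E_R}\le R^{-(1-\theta)/p_0}\big(f_0^{1-\theta}|g|^\theta+|g|^{1-\theta}f_1^\theta\big),
\]
so $\norm{k\one_{E_R}}_{X_\theta}\to0$. Since $|f|\le k+|f-g|$, it follows that
\[
\limsup_{R\to\infty}\norm{f\one_{E_R}}_{X_\theta}\le\norm{f-g}_{X_\theta}.
\]
If $f\in[X_0,X_1]_\theta$, the right-hand side can be made arbitrarily small.
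\end{proof}

\section{Proofs of Theorems~\ref{thmR} and \ref{thmH}: real interpolation}\label{Sec4}

\subsection{The ordered maximal function on a tree}

Let $X_0,X_1$ be as in \eqref{Xi}. For measurable $f$, put $u_i=|f|^{p_i}w_i$. Let $\rho=u_0/u_1$ on $\{f\ne0\}$ and $\rho=1$ elsewhere, so that $u_0=\rho u_1$ everywhere. Define
\begin{equation}\label{Ndy}
\calN_\calD f(x):=\sup_{x\in Q\in\calD}\left(\frac{u_0\big(Q\cap\{\rho\le\rho(x)\}\big)}{\varphi_0(Q)}\right)^{1/p_0}.
\end{equation}
For fixed $Q$ the numerator is a monotone function of $\rho(x)$, so $\calN_\calD f$ is measurable. One may think of $\rho(x)$ as the amount of $X_0$-mass needed to save one unit of $X_1$-mass at $x$. The truncation below assigns points to $X_0$ in increasing order of this price.

\begin{thm}\label{dyR}
Let $(X_0,X_1)$ be a monotone couple. For every measurable $f$ and $s>0$,
\begin{enumerate}
\item[(i)] $\norm{f\one_{\{\calN_\calD f\le s\}}}_{X_0}\le s$;
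\item[(ii)] $\big\|f\one_{\{\calN_\calD f>2^{1+1/p_0}s\}}\big\|_{X_1}\le2\cdot3^{1/p_1}\,\calE(s,f)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $Q$ and let $A=Q\cap\{\calN_\calD f\le s\}$, which we may assume to be nonempty. Choose $x_k\in A$ such that $\rho(x_k)$ increases to $\sup_A\rho$, taking a constant sequence if the supremum is attained. The sets $Q\cap\{\rho\le\rho(x_k)\}$ increase, and their union contains $A$. Each has $u_0$-mass at most $s^{p_0}\varphi_0(Q)$, because $\calN_\calD f(x_k)\le s$. Hence $u_0(A)\le s^{p_0}\varphi_0(Q)$.

(ii) Let $f=f_0+f_1$ with $\norm{f_0}_{X_0}\le s$ and $\norm{f_1}_{X_1}\le\sigma$, where $0<\sigma<\infty$. Put
\[
G=\{|f_0|\ge|f_1|\},\qquad B=\Omega\setminus G,\qquad\alpha=(2s)^{p_0},\qquad\beta=(2\sigma)^{p_1}.
\]
Since $|f|\le2|f_0|$ on $G$ and $|f|\le2|f_1|$ on $B$,
\begin{equation}\label{GB}
[u_0\one_G]_{\varphi_0}\le\alpha,\qquad[u_1\one_B]_{\varphi_1}\le\beta .
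\end{equation}
The set in (ii) is $V=\{(\calN_\calD f)^{p_0}>2\alpha\}$. It is enough to prove that, for each $J\in\calD$,
\begin{equation}\label{goalR}
u_1(J\cap V)\le3\beta\varphi_1(J).
\end{equation}

Put $r=\alpha\kappa(J)/\beta$. By \eqref{GB},
\[
u_1(J\cap B)\le\beta\varphi_1(J),\qquad
u_1\big(J\cap G\cap\{\rho>r\}\big)\le\frac{u_0(J\cap G)}r\le\beta\varphi_1(J).
\]
So \eqref{goalR} will follow once we show that
\begin{equation}\label{goalA}
u_1(A)\le\beta\varphi_1(J),\qquad\text{where }A:=J\cap V\cap G\cap\{\rho\le r\}.
\end{equation}

Let $x\in A$. By the definition of $V$ and the first bound in \eqref{GB}, there is a cube $Q_x\ni x$ such that
\begin{equation}\label{witness}
u_0\big(Q_x\cap B\cap\{\rho\le\rho(x)\}\big)>\alpha\varphi_0(Q_x).
\end{equation}
The left-hand side is at most
\[
\rho(x)\,u_1(Q_x\cap B)\le r\beta\varphi_1(Q_x)=\alpha\kappa(J)\varphi_1(Q_x).
\]
Hence $\kappa(Q_x)<\kappa(J)$. The cubes $Q_x$ and $J$ intersect, so \eqref{mono} forces $Q_x\subset J$.

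We now estimate the gauge of $h:=\rho^{-1}\one_A$. For $t>0$, let $v_t=u_0\one_{B\cap\{1/\rho>t\}}$. If $h(x)>t$, then $\{\rho\le\rho(x)\}\subset\{1/\rho>t\}$, and \eqref{witness} gives $v_t(Q_x)>\alpha\varphi_0(Q_x)$. By Lemma~\ref{gauge}(ii),
\[
\calH_{\varphi_0}(\{h>t\})\le\frac{v_t(J)}\alpha .
\]
Integrating in $t$, we find that
\[
\norm h_{\calB_{\varphi_0}}\le\frac1\alpha\int_{J\cap B}\frac{u_0}\rho\,dm=\frac{u_1(J\cap B)}\alpha\le\frac\beta\alpha\varphi_1(J).
\]
Finally, $A\subset G$, so Lemma~\ref{gauge}(i) and \eqref{GB} give
\[
u_1(A)=\int h\,u_0\one_G\,dm\le\alpha\norm h_{\calB_{\varphi_0}}\le\beta\varphi_1(J).
\]
This is \eqref{goalA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Here $\rho=|f|^{p_0-p_1}$ on $\{f\ne0\}$. If $f(x)\ne0$, the sets $\{\rho\le\rho(x)\}$ and $\Gamma_f(x)$ differ only by zeros of $f$, which affect none of the quantities involved. The supremum defining $\calN f$ may be restricted to cubes with rational vertices, so $\calN f$ is measurable.

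The proof of Theorem~\ref{dyR}(i) does not use that the cubes are dyadic, and it gives the first inequality in \eqref{nearmin}. By \eqref{three}, $\calN f\lesssim\max_j\calN_{\calD^j}f$ on $\{f\ne0\}$. Thus, for $C$ large enough,
\[
|f|\one_{\{\calN f>Cs\}}\le\sum_{j=1}^{3^n}|f|\one_{\{\calN_{\calD^j}f>2^{1+1/p_0}s\}} .
\]
By \eqref{dyeq}, the functional $\calE$ of each dyadic couple is at most that of $(L^{p_0,\lambda_0},L^{p_1,\lambda_1})$. The second inequality in \eqref{nearmin} now follows from Theorem~\ref{dyR}(ii) and \eqref{dyeq}.

With $D(s)=\norm{f\one_{\{\calN f>s\}}}_{p_1,\lambda_1}$, we have shown that
\[
\calE(s,f)\le D(s)\le C\,\calE(s/C,f).
\]
Since $K(t,f)=\inf_{s>0}(s+t\calE(s,f))$, this gives \eqref{Kformula}. By (F2), it also gives \eqref{realnorm}.
\end{proof}

\subsection{The dual formula}

For equal exponents and equal weights, no monotonicity is needed.

\begin{thm}\label{dyH}
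In \eqref{Xi}, let $p_0=p_1=p$ and $w_0=w_1=w$, and let $\varphi_0,\varphi_1$ be arbitrary. Put $u=|f|^pw$, and let $A(t)$ be the infimum of the numbers $A>0$ such that
\begin{equation}\label{At}
u(E)\le A^p\big(\calH_{\varphi_0}(E)+t^{-p}\calH_{\varphi_1}(E)\big)
\end{equation}
for all measurable $E$. Then
\[
\tfrac12A(t)\le K(t,f)\le2^{1+1/p}A(t).
\]
The same holds if $E$ is restricted to finite unions of cubes.
\end{thm}

\begin{proof}
If $f=f_0+f_1$, then $|f|^p\le2^p(|f_0|^p+|f_1|^p)$, and Lemma~\ref{gauge}(i) gives
\[
u(E)\le2^p\big(\norm{f_0}_{X_0}^p\calH_{\varphi_0}(E)+\norm{f_1}_{X_1}^p\calH_{\varphi_1}(E)\big).
\]
This proves the first inequality.

Now suppose that \eqref{At} holds for finite unions of cubes. Apply Lemma~\ref{split} with $A^p\varphi_0$ and $A^pt^{-p}\varphi_1$ in place of $\varphi_0$ and $\varphi_1$, and let $G=\{\chi\ge1/2\}$. Then $\one_G\le2\chi$ and $\one_{\Omega\setminus G}\le2(1-\chi)$, so that
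\[
\norm{f\one_G}_{X_0}\le2^{1/p}A,\qquad t\norm{f\one_{\Omega\setminus G}}_{X_1}\le2^{1/p}A .
\]
This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
For a dyadic lattice in $\R^n$ and $\varphi_i(Q)=\ell(Q)^{\lambda_i}$, the covering used in \eqref{dyeq} shows that $\calH_{\varphi_i}\simeq\calH^{\lambda_i}$. The formula for $K(t,f)$ thus follows from Theorem~\ref{dyH}. Both contents are positive and finite on bounded sets of positive measure, and for $H_0,H_1>0$,
\[
\inf_{t>0}t^{\theta p}\big(H_0+t^{-p}H_1\big)\simeq H_0^{1-\theta}H_1^\theta .
\]
The second formula follows by exchanging the suprema over $t$ and $E$.
\end{proof}

\section{Applications to $\calQ_p$ spaces and Triebel--Lizorkin--Morrey spaces}\label{Sec5}

\subsection{Interpolation of $\calQ_p$ spaces}

Since the letter $p$ is in use, we index these spaces by $\lambda$. Normalize area on the unit disc $\D$ and length on $\T$ to have total mass one, and let $dA_\lambda(z)=(1-|z|^2)^\lambda dA(z)$. For an arc $I$, let
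\[
S(I):=\{re^{it}:e^{it}\in I,\ 1-|I|\le r<1\}.
\]
For $\lambda\ge0$, the tent space $\calT_\lambda$ is defined by
\[
\norm G_{\calT_\lambda}^2:=\sup_I\frac1{|I|^\lambda}\int_{S(I)}|G|^2\,dA_\lambda .
\]
Constants play no role in what follows, so we let $\calQ_\lambda$ be the space of holomorphic $f$ on $\D$ with $f(0)=0$ and $\norm f_{\calQ_\lambda}:=\norm{f'}_{\calT_\lambda}<\infty$. These spaces increase with $\lambda$. One obtains the Dirichlet space for $\lambda=0$, BMOA for $\lambda=1$, and the Bloch space for every $\lambda>1$; see \cite{Xi}. Thus the range $0\le\lambda\le2$ covers the whole scale. The three spaces just named are Triebel--Lizorkin spaces, whose complex interpolation is classical \cite{FJ}. The next theorem includes $0<\lambda<1$ as well.

\begin{thm}\label{thmQ}
Let $0\le\lambda_1<\lambda_0\le2$, $0<\theta<1$ and $\lambda=(1-\theta)\lambda_0+\theta\lambda_1$. Let $f$ be holomorphic on $\D$ with $f(0)=0$.
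\begin{enumerate}
\item[(i)] With $d\mu=|f'|^2dA_\lambda$,
\[
\norm f_{[\calQ_{\lambda_0},\calQ_{\lambda_1}]^\theta}^{2/\theta}\simeq
\sup_I\frac1{|I|^{\lambda_1}}\int_{S(I)}\left(\sup_{J:\,z\in S(J)}\frac{\mu(S(J))}{|J|^{\lambda_0}}\right)^{\frac{1-\theta}\theta}d\mu(z).
\]
\item[(ii)] Let
\[
\calN f(z)^2:=\sup_{J:\,z\in S(J)}\frac1{|J|^{\lambda_0}}\int_{S(J)\cap\{|\zeta|\ge|z|\}}|f'(\zeta)|^2\,dA_{\lambda_0}(\zeta),
\]
and $D(s):=\norm{f'\one_{\{\calN f>s\}}}_{\calT_{\lambda_1}}$. Then the $K$-functional of $(\calQ_{\lambda_0},\calQ_{\lambda_1})$ satisfies $K(t,f)\simeq\inf_{s>0}(s+tD(s))$, and for $0<q\le\infty$,
\[
\norm f_{(\calQ_{\lambda_0},\calQ_{\lambda_1})_{\theta,q}}\simeq\big\|s^{1-\theta}D(s)^\theta\big\|_{L^q(ds/s)} .
\]
\end{enumerate}
\end{thm}

We need one projection which is bounded on both tent spaces. Let
\[
PG(z):=2\int_\D\frac{G(\zeta)}{(1-z\overline\zeta)^3}\,dA_1(\zeta).
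\]
This operator reproduces the holomorphic functions in $L^1(dA_1)$, and it is bounded on $L^2(dA_\lambda)$ for $-1<\lambda<3$; see \cite[Chapter~1]{HKZ}. The following lemma is a variant of \cite[Lemma~2.2]{HZ} and is proved in the same way.

\begin{lem}\label{proj}
For $0\le\lambda\le2$, we have $\calT_\lambda\subset L^1(dA_1)$, and $P$ is bounded on $\calT_\lambda$.
\end{lem}

\begin{proof}
Let $\norm G_{\calT_\lambda}=1$. By the Cauchy--Schwarz inequality, for every arc $J$,
\begin{equation}\label{L1}
\int_{S(J)}|G|\,dA_1\le|J|^{\lambda/2}A_{2-\lambda}(S(J))^{1/2}\lesssim|J|^2 .
\end{equation}
The choice $J=\T$ gives the inclusion. Fix an arc $I$, and let $I_k$ be the concentric arc of length $\min(2^k|I|,1)$. The $L^2(dA_\lambda)$ bound gives
\[
\int_{S(I)}|P(G\one_{S(I_1)})|^2\,dA_\lambda\lesssim|I|^\lambda .
\]
If $z\in S(I)$ and $\zeta\in S(I_{k+1})\setminus S(I_k)$ with $k\ge1$, then $|1-z\overline\zeta|\gtrsim2^k|I|$. By \eqref{L1},
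\[
|P(G\one_{\D\setminus S(I_1)})(z)|\lesssim\sum_{k\ge1}(2^k|I|)^{-1}\le|I|^{-1},\qquad z\in S(I).
\]
Since $A_\lambda(S(I))\lesssim|I|^{2+\lambda}$, this part also contributes at most $C|I|^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
Differentiation maps $\calQ_{\lambda_i}$ isometrically into $\calT_{\lambda_i}$. By Lemma~\ref{proj}, the operator $RG(z)=\int_0^zPG(\zeta)\,d\zeta$ maps $\calT_{\lambda_i}$ boundedly into $\calQ_{\lambda_i}$, and $R(f')=f$ whenever $f'\in\calT_{\lambda_0}+\calT_{\lambda_1}$. Hence the $K$-functional and the interpolation norms of $f$ for $(\calQ_{\lambda_0},\calQ_{\lambda_1})$ are equivalent to those of $f'$ for $(\calT_{\lambda_0},\calT_{\lambda_1})$.

The tents over the half-open arcs of a dyadic system on $\T$ form a dyadic system on $(\D,dA)$. Up to equivalence of norms, $\calT_{\lambda_i}$ is the space \eqref{Xi} with
\[
p_i=2,\qquad w_i(z)=(1-|z|^2)^{\lambda_i},\qquad\varphi_i(S(I))=|I|^{\lambda_i}.
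\]
This couple is monotone, and $\eta=\theta$. Off the zeros of $f'$ we have $\rho(z)=(1-|z|^2)^{\lambda_0-\lambda_1}$, so $\rho(\zeta)\le\rho(z)$ means $|\zeta|\ge|z|$. Thus Theorems~\ref{dyC} and \ref{dyR}, with (F1) and (F2), give (i) and (ii) for dyadic arcs. We pass to all arcs by the version of \eqref{three} on the circle, as in the proofs of Theorems~\ref{thmC} and \ref{thmR}.
\end{proof}

We next show that these interpolation spaces are not $\calQ$ spaces. We use the lower bound in the trace theorem of Hu and Zhou \cite[Theorem~1.4 and Lemma~2.1]{HZ}, which reads as follows. Let $S^{\rm up}(I)=S(I)\cap\{|z|<1-|I|/2\}$, let $0<\nu\le1$, and let $W\ge0$ be locally integrable on $\D$. If the numbers $d_I\ge0$, indexed by dyadic arcs, satisfy $\sum_{I\subset J}d_I\le|J|^\nu$ for all dyadic $J$, then
\begin{equation}\label{trace}
\sup_{\norm f_{\calQ_\nu}\le1}\int_\D|f'|^2W\,dA\gtrsim\sum_I\frac{d_I}{|I|^{\nu+2}}\int_{S^{\rm up}(I)}W\,dA .
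\end{equation}

\begin{prop}\label{notQ}
Let $0\le\lambda_1<\lambda_0\le1$, and let $Z$ be one of the spaces $[\calQ_{\lambda_0},\calQ_{\lambda_1}]_\theta$, $[\calQ_{\lambda_0},\calQ_{\lambda_1}]^\theta$ or $(\calQ_{\lambda_0},\calQ_{\lambda_1})_{\theta,q}$. Then $\calQ_\nu\subset Z$ if and only if $\nu\le\lambda_1$. Moreover, $Z\ne\calQ_\nu$ for every $\nu\ge0$.
\end{prop}

\begin{proof}
All inclusions in question are continuous by the closed graph theorem. If $\nu\le\lambda_1$, then $\calQ_\nu\subset\calQ_{\lambda_0}\cap\calQ_{\lambda_1}\subset Z$. For the converse it is enough to exclude $\lambda_1<\nu\le\lambda_0$.

Take $N=2^{\lfloor\nu k\rfloor}$ equally spaced dyadic arcs of length $\ell=2^{-k}$, and let $E$ be the union of the corresponding sets $S^{\rm up}(I)$. Put $d_I=\ell^\nu$ for these arcs and $d_I=0$ otherwise. A dyadic arc $J$ with $|J|\ge\ell$ contains at most $\max(1,N|J|)$ of them, so
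\[
\sum_{I\subset J}d_I\le\max(\ell^\nu,|J|)\le|J|^\nu .
\]
By \eqref{trace} with $W=\one_E$, the operator $Tf=f'\one_E$ satisfies $\norm T^2_{\calQ_\nu\to L^2(dA)}\gtrsim N$. On the other hand, $1-|z|^2\simeq\ell$ on $E$. Using the $N$ small tents for $\lambda_0$ and the tent $S(\T)=\D$ for $\lambda_1$, we get
\[
\norm T^2_{\calQ_{\lambda_0}\to L^2(dA)}\lesssim N,\qquad\norm T^2_{\calQ_{\lambda_1}\to L^2(dA)}\lesssim\ell^{-\lambda_1}.
\]
Hence $\norm T^2_{Z\to L^2(dA)}\lesssim N^{1-\theta}\ell^{-\theta\lambda_1}$. The inclusion $\calQ_\nu\subset Z$ would imply $\ell^{-\nu}\simeq N\lesssim\ell^{-\lambda_1}$, which fails as $k\to\infty$.

It remains to show that $Z\neq\calQ_\nu$ for $\nu\le\lambda_1$. For $0\le\gamma\le1$, integration in polar coordinates gives $\|z^k\|^2_{\calQ_\gamma}\simeq k^{1-\gamma}$. With $\lambda=(1-\theta)\lambda_0+\theta\lambda_1>\nu$, we obtain
\[
\|z^k\|_Z^2\lesssim\|z^k\|_{\calQ_{\lambda_0}}^{2(1-\theta)}\|z^k\|_{\calQ_{\lambda_1}}^{2\theta}\simeq k^{1-\lambda}=o(k^{1-\nu}).
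\]
So $Z\not\subset\calQ_\nu$.
\end{proof}

\subsection{Triebel--Lizorkin--Morrey spaces}

Let $(\Delta_j)_{j\ge0}$ be the Fourier multipliers of a standard smooth inhomogeneous dyadic partition of unity on $\R^n$. For a tempered distribution $f$, put
\[
G_{s,q}f:=\Big(\sum_{j\ge0}2^{jsq}|\Delta_jf|^q\Big)^{1/q}.
\]
The Triebel--Lizorkin--Morrey space $F^s_{p,q,\lambda}$ is normed by $\norm{G_{s,q}f}_{p,\lambda}$. The choice $q=2$ gives the Sobolev--Morrey spaces. For their interpolation when $\lambda_0=\lambda_1$, see \cite{YSY}. We can now remove this restriction.

\begin{thm}
Let $1<p_i,q_i<\infty$, $s_i\in\R$, $0\le\lambda_1\le\lambda_0<n$ and $0<\theta<1$. Put $s=(1-\theta)s_0+\theta s_1$ and $1/q=(1-\theta)/q_0+\theta/q_1$. Then, with $\Phi$ as in \eqref{Phi}, every tempered distribution $f$ satisfies
\[
\norm f_{[F^{s_0}_{p_0,q_0,\lambda_0},\,F^{s_1}_{p_1,q_1,\lambda_1}]^\theta}\simeq\Phi(G_{s,q}f).
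\]
\end{thm}

\begin{proof}
Let $X_i=L^{p_i,\lambda_i}$, and let $Y_i$ be the Banach lattice of sequences $g=(g_j)$ with $\|(2^{js_i}g_j)\|_{\ell^{q_i}}\in X_i$. It has the Fatou property, and $f\mapsto(\Delta_jf)$ maps $F^{s_i}_{p_i,q_i,\lambda_i}$ isometrically into $Y_i$. A left inverse of this map is
\[
Rg=\sum_{j\ge0}(\Delta_{j-1}+\Delta_j+\Delta_{j+1})g_j,\qquad\Delta_{-1}=0,
\]
where the series converges in the sense of tempered distributions for $g\in Y_0+Y_1$. We have $|\Delta_kRg|\lesssim\sum_{|j-k|\le2}Mg_j$, where $M$ is the Hardy--Littlewood maximal operator. Since $M$ is bounded on $L^{p_i,\lambda_i}(\ell^{q_i})$ for $1<p_i,q_i<\infty$ and $0\le\lambda_i<n$ \cite{TX}, the operator $R$ maps $Y_i$ boundedly into $F^{s_i}_{p_i,q_i,\lambda_i}$. By (F1), the norm to be computed is therefore equivalent to the norm of $(\Delta_jf)$ in $Y_0^{1-\theta}Y_1^\theta$.

Given a sequence $g$, let $G=\|(2^{js}g_j)\|_{\ell^q}$. H\"older's inequality gives $\norm G_{X_\theta}\le\norm g_{Y_0^{1-\theta}Y_1^\theta}$. Conversely, suppose that $G\le f_0^{1-\theta}f_1^\theta$ with $0\le f_i\in X_i$. Define
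\[
g^i_j:=2^{-js_i}\big(2^{js}|g_j|/G\big)^{q/q_i}f_i
\]
on $\{G>0\}$, and $g_j^i=0$ elsewhere. Then $|g_j|\le(g_j^0)^{1-\theta}(g_j^1)^\theta$ and $\|g^i\|_{Y_i}\le\norm{f_i}_{X_i}$. Thus $\norm g_{Y_0^{1-\theta}Y_1^\theta}=\norm G_{X_\theta}$, and Theorem~\ref{thmC} finishes the proof.
\end{proof}

\end{document}
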